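\documentclass{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\hat{\sigma}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\Rv}{\mathfrak{R}}
\newcommand{\Rc}{\check{\mathfrak{R}}}

\begin{document}

\begin{center}
{\Large \bf A Short Derivation of the Lax Operator for $U_q[osp(m|n)]$}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The Lax operator of a quantum superalgebra is its universal
$R$-matrix with one factor evaluated on the vector module $V$.  It solves
the Yang--Baxter equation on $V\otimes V\otimes W$ for every module $W$.
Dancer, Gould and Links determined this operator for $U_q[osp(m|n)]$, with
$m>2$ and $n\geq 0$ even.  We give a short proof of their theorem in the
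same generality.  The simple entries, the coproduct formula and the
intertwining of the lowering generators are three applications of one
uniqueness lemma.  The induction relations all come from a single matrix
element of the Yang--Baxter equation, whose only unknown coefficient is the
trace of a $2\times 2$ matrix.  No relations are worked out root by root,
and the explicit $R$-matrix on $V\otimes V$ is not needed.
\end{abstract}


\section{Introduction}

Many integrable models containing both bosons and fermions are built from
solutions of the graded Yang--Baxter equation (YBE).  Quantum
superalgebras supply such solutions through their universal $R$-matrix
$\mathcal{R}$ \cite{Drinfeld,KT,Yamane}.  For most purposes it is enough to
know the Lax operator $R=(\pi\otimes\id)\mathcal{R}$, where $\pi$ is the
vector representation.  This is a finite triangular matrix, and the problem
is to express its entries through the generators of the algebra.

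The answer for $U_q[gl(m)]$ is due to Jimbo \cite{Jimbo} and for
$U_q[gl(m|n)]$ to Zhang \cite{Zhang}.  Dancer, Gould and Links settled the
case of $U_q[osp(m|n)]$, $m>2$ \cite[Propositions 4.1 and 4.2]{DGL}.  They
showed that just one matrix of the expected shape intertwines the raising
generators, and that its entries are generated from a few simple ones by a
uniform induction relation.  Their proof treats the simple roots one at a
time and leads to three tables holding twenty-eight families of relations.
Three further calculations are left to the thesis \cite{Dancer}: the
passage from the tables to the uniform relation, the coproduct of the
entries, and the intertwining of the lowering generators.

More recently, Hong and Tsymbaliuk computed the $R$-matrix on $V\otimes V$
for all parity sequences \cite{HT1} and used it to obtain the
$RLL$ realisation of the algebra \cite{HT2}.  Closest to the present note
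is the Hasse diagram method of Kryazhevskikh, Mudrov and Stukopin
\cite{KMS}, with which Algethami, Kryazhevskikh and Mudrov rederived that
$R$-matrix \cite{AKM}.  They observe that an intertwiner is determined by
its first column, rely on $\mathcal{R}$ for consistency, and solve the
recursion with separate attention to the types $B$, $C$ and $D$.  The
induction relations are not treated in \cite{AKM}, but one could reach them
by inserting the resulting matrix into the $RLL$ relations of \cite{FRT}.

Here we prove the theorem of \cite{DGL} without solving any recursion.  Our
Lemma \ref{rows} is the observation of \cite{KMS} and
\cite[Proposition 3.1]{AKM}, stated for an arbitrary algebra of
coefficients.  Three choices of that algebra give the simple entries, the
coproduct and the lowering generators, in a few lines each.  (That
quasi-triangularity follows from the intertwining property alone goes back
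to Khoroshkin and Tolstoy \cite{KT2}.)  We then read off the induction
relation, for every intermediate index at once, from one $RLL$ relation.
This involves a single unknown entry of the $R$-matrix on $V\otimes V$.  In
\cite[Lemma 3.2]{AKM} that entry is computed at the simple roots and
transported along the diagram, and it is later used to find the eigenvalues
of a $2\times 2$ block.  We argue in the opposite direction: the
determinant and one eigenvalue of the block are evident, and the entry is
its trace.

Like \cite{DGL} and \cite{AKM}, we take the existence of $\mathcal{R}$ as
known, since the theorem is a formula for its image.  We use it only to
know that the equations for the raising generators have a solution of the
expected shape.  Appendix A shows how to obtain even this without
$\mathcal{R}$.

Sect.~2 fixes the weights and the vector representation, and Sect.~3
recalls the quantum superalgebra.  The whole proof is in Sect.~4, and
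Sect.~5 contains closing remarks.


\section{The Vector Representation of $osp(m|n)$}

Our conventions agree with \cite{DGL}.  Let $m>2$, $n=2k\geq 0$ and
$l=\lfloor m/2\rfloor$.  The space $V$ has a basis $|a\rangle$ labelled by
even indices $i=1,\dots,m$ and odd indices $\mu=1,\dots,n$.  We write $[a]$
for the parity, $E^a_b=|a\rangle\langle b|$,
$|a,b\rangle=|a\rangle\otimes|b\rangle$, $\overline{i}=m+1-i$ and
$\overline{\mu}=n+1-\mu$.  The weight of $|a\rangle$ is $\ve_a$, also
written $\delta_\mu$ when $a=\mu$ is odd.  The weights satisfy
\begin{equation*}
\ve_{\overline{a}}=-\ve_a,\qquad
(\ve_a,\ve_b)=(-1)^{[a]}(\delta_{ab}-\delta_{a\overline{b}}),
\end{equation*}
and $\delta_1,\dots,\delta_k,\ve_1,\dots,\ve_l$ is a basis of the weight
lattice.  The lexicographic order for this basis gives
\begin{equation}\label{order}
\delta_1>\dots>\delta_k>\ve_1>\dots>\ve_m>\delta_{k+1}>\dots>\delta_n .
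\end{equation}
The index of the highest weight is denoted by $t$, and row $t$ of a matrix
is called its \emph{top row}.

The simple roots $\alpha=\ve_b-\ve_a$ are listed in Table \ref{roots}.  The
corresponding generators have parity $[\alpha]=[a]+[b]$ and act on $V$ by
\begin{equation}\label{pi}
\pi(e_\alpha)=E^b_a+\eta_\alpha E^{\overline{a}}_{\overline{b}},\qquad
\pi(f_\alpha)=(-1)^{[b]}E^a_b
 +(-1)^{[a]}\eta_\alpha E^{\overline{b}}_{\overline{a}}.
\end{equation}

\begin{table}[ht]
\caption{The simple roots and the data in equation \eqref{pi}.}
\label{roots}
\centering
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ll|c|c|}
\hline
Simple root & & $(b,a)$ & $\eta_\alpha$\\
\hline
$\alpha_i=\ve_i-\ve_{i+1}$, & $1\leq i<l$ & $(i,\,i+1)$ & $-1$\\
$\alpha_l=\ve_{l-1}+\ve_l$, & $m=2l$ & $(l-1,\,\overline{l})$ & $-1$\\
$\alpha_l=\ve_l$, & $m=2l+1$ & $(l,\,l+1)$ & $-1$\\
$\alpha_\mu=\delta_\mu-\delta_{\mu+1}$, & $1\leq\mu<k$
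   & $(\mu,\,\mu+1)$ & $1$\\
$\alpha_s=\delta_k-\ve_1$, & $k\geq 1$ & $(\mu=k,\;i=1)$ & $(-1)^k$\\
\hline
\end{tabular}
\end{table}

Two elementary properties of $V$ will be used.
\begin{itemize}
\item[(V1)] If $\ve_b>\ve_a$, some product of raising generators takes
$|a\rangle$ to $\pm|b\rangle$, unless $m=2l$ and
$(b,a)=(l,\overline{l})$.
\item[(V2)] If $b\neq\overline{a}$, the subspace of $V\otimes V$ of weight
$\ve_a+\ve_b$ is spanned by $|a,b\rangle$ and $|b,a\rangle$.
\end{itemize}
Indeed, the matrices \eqref{pi} link all neighbours in \eqref{order},
except that for $m=2l$ the indices $l$ and $\overline{l}$ are each linked
to $l-1$ and $\overline{l-1}$ but not to one another.  This gives (V1).
Each $\ve_a$ is zero or plus or minus a basis vector, so a non-zero sum
$\ve_a+\ve_b$ determines its summands.  This gives (V2).


\section{The Quantum Superalgebra $U_q[osp(m|n)]$}

Let $q\neq 0$ not be a root of unity, fix $q^{\hf}$, and put
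$\kappa=q-q^{-1}$.  The superalgebra $U=U_q[osp(m|n)]$ is generated by the
$e_\alpha$, the $f_\alpha$ and even elements $q^{h_\lambda}$, with
$2\lambda$ in the weight lattice.  The relations are $q^{h_0}=1$,
$q^{h_\lambda}q^{h_{\lambda'}}=q^{h_{\lambda+\lambda'}}$,
\begin{equation*}
q^{h_\lambda}e_\alpha=q^{(\lambda,\alpha)}e_\alpha q^{h_\lambda},\qquad
q^{h_\lambda}f_\alpha=q^{-(\lambda,\alpha)}f_\alpha q^{h_\lambda},\qquad
[e_\alpha,f_\beta]=\delta_{\alpha\beta}\,
 \frac{q^{h_\alpha}-q^{-h_\alpha}}{\kappa},
\end{equation*}
and the standard and extra $q$-Serre relations \cite{Yamane}.  The latter
are homogeneous in weight, and their form will play no role.  Brackets are
graded commutators, and tensor products multiply and act by the rule
$(x\otimes y)(v\otimes w)=(-1)^{[y][v]}xv\otimes yw$.  Equation \eqref{pi}
and $q^{h_\lambda}|a\rangle=q^{(\lambda,\ve_a)}|a\rangle$ define the vector
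representation of $U$.  We omit the symbol $\pi$ in factors acting on $V$.

The coproduct $\Delta$ and its graded opposite $\Delta^T$ both send
$q^{h_\lambda}$ to $q^{h_\lambda}\otimes q^{h_\lambda}$.  For $x=e_\alpha$
or $f_\alpha$,
\begin{equation*}
\Delta(x)=q^{\hf h_\alpha}\otimes x+x\otimes q^{-\hf h_\alpha},\qquad
\Delta^T(x)=q^{-\hf h_\alpha}\otimes x+x\otimes q^{\hf h_\alpha}.
\end{equation*}
Let $U^+$ be generated by the $q^{h_\lambda}$ and $e_\alpha$, and $U^-$ by
the $q^{h_\lambda}$ and $f_\alpha$.  The weights of $U^+$ are sums of
simple roots.  We call the number of summands the \emph{degree}, and write
$U^+_{\geq 2}$ for the ideal spanned by the elements of degree at least
two.

\subsection{The Universal $R$-matrix}

The one result we quote is the existence of the universal $R$-matrix
\cite{KT,Yamane}, in the following form.  There is a formal series
\begin{equation}\label{universal}
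\mathcal{R}=q^{\sum_j h_j\otimes h^j}
 \Bigl(1\otimes 1+\sum_\nu\Theta_\nu\Bigr)
\quad\text{with}\quad
\mathcal{R}\Delta(x)=\Delta^T(x)\mathcal{R}\quad\text{for all }x\in U.
\end{equation}
Here $\{h_j\}$ and $\{h^j\}$ are dual bases of the Cartan subalgebra, $\nu$
runs over the non-zero sums of simple roots, and
$\Theta_\nu\in U^-\otimes U^+$ has weights $-\nu$ and $\nu$ in its two
factors.  Under $\pi\otimes\id$ the sum becomes finite and the prefactor
becomes
\begin{equation*}
Q=\sum_a E^a_a\otimes K_a,\qquad K_a=q^{h_{\ve_a}}.
\end{equation*}


\section{Derivation of the Lax Operator}

The ansatz of \cite{DGL} is
\begin{equation}\label{ansatz}
R=Q\Bigl[1\otimes 1+\kappa\sum_{\ve_a<\ve_b}(-1)^{[b]}
 E^a_b\otimes\sg_{ba}\Bigr],\qquad \sg_{ba}\in U^+ .
\end{equation}
For any superalgebra $A$ we define the \emph{entries} of
$X\in(\End V)\otimes A$ by
$X(|b\rangle\otimes 1)=\sum_a|a\rangle\otimes X_{ab}$.  With this
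convention, products are ordinary matrix products with no grading signs.
Every matrix of the form \eqref{ansatz} has top row $(K_t,0,\dots,0)$.

\subsection{Constraints from the Raising Generators}\label{constraints}

Let $\varphi:U^+\to A$ be a homomorphism of unital superalgebras, applied
tacitly in the second tensor factor.  Given signs $s_\alpha=\pm1$, consider
the equations
\begin{equation}\label{raise}
X\Delta(e_\alpha)=s_\alpha\Delta^T(e_\alpha)X\quad
\text{for all simple }\alpha,\qquad X\in(\End V)\otimes A .
\end{equation}
All the signs will be $+1$ except in Sect.~\ref{lowering}.  The $(a,b)$
entry of \eqref{raise} reads
\begin{multline}\label{entry}
(-1)^{[\alpha][b]}q^{\hf(\alpha,\ve_b)}X_{ab}\,e_\alpha
+\sum_d\langle d|e_\alpha|b\rangle X_{ad}\,q^{-\hf h_\alpha}\\
=s_\alpha\Bigl((-1)^{[\alpha][a]}q^{-\hf(\alpha,\ve_a)}e_\alpha X_{ab}
+\sum_d\langle a|e_\alpha|d\rangle\, q^{\hf h_\alpha}X_{db}\Bigr).
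\end{multline}
For each index $a'\neq t$, (V1) allows us to select $\alpha$ and $a$ with
$e_\alpha|a'\rangle=\pm|a\rangle$.  The last sum is then the single term
$\pm q^{\hf h_\alpha}X_{a'b}$, and all the other terms involve only the
higher row $a$.  Since $q^{\hf h_\alpha}$ is invertible, row $a$ determines
row $a'$.  Descending through \eqref{order} proves:

\begin{lemma}\label{rows}
For any $A$, $\varphi$ and $s_\alpha$, two solutions of \eqref{raise} with
the same top row are equal.
\end{lemma}

In particular, at most one matrix \eqref{ansatz} satisfies
$R\Delta(e_\alpha)=\Delta^T(e_\alpha)R$ for all $\alpha$.  By
\eqref{universal}, $(\pi\otimes\id)\mathcal{R}$ is such a matrix, and from
now on $R$ denotes it.  Its operators $\sg_{ba}$ have weight $\ve_b-\ve_a$
and parity $[a]+[b]$.  So $R$ is even, commutes with every
$q^{h_\lambda}\otimes q^{h_\lambda}$, and has entries
\begin{equation}\label{L}
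L_{aa}=K_a,\qquad
L_{ab}=\kappa(-1)^{[a][b]}K_a\sg_{ba}\quad(\ve_a<\ve_b),\qquad
L_{ab}=0\quad(\ve_a>\ve_b).
\end{equation}

Let $\ve_b>\ve_a$, and suppose that $\ve_a-\alpha$ and $\ve_b+\alpha$ are
not weights of $V$.  Both sums in \eqref{entry} then vanish.  Taking $X=R$
and cancelling $K_a$ on the left leaves
\begin{equation*}
q^{\hf(\alpha,\ve_b)}\sg_{ba}e_\alpha
=(-1)^{([a]+[b])[\alpha]}q^{-\frac32(\alpha,\ve_a)}e_\alpha\sg_{ba}.
\end{equation*}
Multiplying on the right by $q^{\hf(\alpha,\ve_b)}q^{\hf h_\alpha}$, we
obtain the $q$-commutation relations
\begin{equation}\label{qcom}
\boxed{q^{(\alpha,\ve_b)}\sg_{ba}\,e_\alpha q^{\hf h_\alpha}
=(-1)^{([a]+[b])[\alpha]}q^{-(\alpha,\ve_a)}
 e_\alpha q^{\hf h_\alpha}\,\sg_{ba}.}
\end{equation}

\subsection{The Simple Operators}\label{simple}

Take $A=U^+/U^+_{\geq2}$.  Over this algebra the familiar first-order term
of an $R$-matrix,
\begin{equation*}
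F=\kappa\sum_{\beta\text{ simple}}
 q^{-\hf h_\beta}f_\beta\otimes e_\beta q^{\hf h_\beta},
\end{equation*}
gives an exact solution $Q(1+F)$ of \eqref{raise}.  To check this, write
$e=e_\alpha$ and $g=q^{\hf h_\alpha}$.  The defining relations give
\begin{align*}
\Delta^T(e)\,Q&=Q\,(e\otimes g^{-1}+g^{-3}\otimes e),\\
[e\otimes g^{-1},F]&=\kappa\sum_\beta q^{-\hf h_\beta}[e,f_\beta]\otimes
 e_\beta q^{\hf h_\beta}g^{-1}=(g-g^{-3})\otimes e .
\end{align*}
A product of two raising generators vanishes in $A$, and therefore
\begin{equation*}
\Delta^T(e)\,Q(1+F)
=Q\bigl(e\otimes g^{-1}+g\otimes e+F(e\otimes g^{-1})\bigr)
=Q(1+F)\,\Delta(e).
\end{equation*}
As $\langle t|f_\beta=0$, the top row of $Q(1+F)$ is $(K_t,0,\dots,0)$.
Lemma \ref{rows} shows that $R$ and $Q(1+F)$ agree in degrees zero and one.

If $\ve_b-\ve_a=\alpha$ is simple, then $\sg_{ba}$ has degree one,
$(\alpha,\ve_a)=-(\ve_a,\ve_a)$, and
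$\langle a|f_\alpha|b\rangle=(-1)^{[b]}\langle b|e_\alpha|a\rangle$ by
\eqref{pi}.  Comparing coefficients of $E^a_b$ gives
\begin{equation}\label{values}
\boxed{\sg_{ba}=\langle b|e_\alpha|a\rangle\,q^{\hf(\ve_a,\ve_a)}\,
 e_\alpha q^{\hf h_\alpha},\qquad \ve_b-\ve_a=\alpha.}
\end{equation}
Table \ref{coeffs} spells this out, and agrees with \cite[Table 1]{DGL}.
For $m=2l$ the weight $2\ve_l=\alpha_l-\alpha_{l-1}$ does not occur in
$U^+$, so
\begin{equation}\label{zero}
\boxed{\sg_{l\,\overline{l}}=0,\qquad m=2l.}
\end{equation}

\begin{table}[ht]
\caption{The coefficient of $e_\alpha q^{\hf h_\alpha}$ in the simple
operators, with $(b,a)$ as in Table \ref{roots}.}
\label{coeffs}
\centering
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccccc|}
\hline
 & $\alpha_i$ & $\alpha_l$, $m=2l$ & $\alpha_l$, $m=2l+1$
 & $\alpha_\mu$ & $\alpha_s$\\
\hline
$\sg_{ba}$ & $q^{\hf}$ & $q^{\hf}$ & $1$ & $q^{-\hf}$ & $q^{\hf}$\\
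$\sg_{\overline{a}\,\overline{b}}$ & $-q^{\hf}$ & $-q^{\hf}$ & $-q^{\hf}$
 & $q^{-\hf}$ & $(-1)^kq^{-\hf}$\\
\hline
\end{tabular}
\end{table}

\subsection{The Coproduct}\label{coproduct}

Next take $A=U^+\otimes U^+$ and $\varphi=\Delta$.  The matrix
$(\id\otimes\Delta)R$ solves \eqref{raise} because $\Delta$ is a
homomorphism.  So does $R_{13}R_{12}$.  Indeed, $R$ is even, intertwines
$e$ and commutes with $g\otimes g$, whence
\begin{equation}\label{twice}
\begin{split}
&R_{13}R_{12}\,\bigl(e\otimes g^{-1}\otimes g^{-1}
  +g\otimes e\otimes g^{-1}+g\otimes g\otimes e\bigr)\\
&\qquad=R_{13}\,\bigl(e\otimes g\otimes g^{-1}
  +g^{-1}\otimes e\otimes g^{-1}+g\otimes g\otimes e\bigr)\,R_{12}\\
&\qquad=\bigl(e\otimes g\otimes g
  +g^{-1}\otimes e\otimes g^{-1}+g^{-1}\otimes g\otimes e\bigr)\,
  R_{13}R_{12},
\end{split}
\end{equation}
and the first and last brackets are $(\id\otimes\Delta)\Delta(e)$ and
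$(\id\otimes\Delta)\Delta^T(e)$.  Both solutions have top row
$(K_t\otimes K_t,0,\dots,0)$, so by Lemma \ref{rows}
\begin{equation}\label{cop}
(\id\otimes\Delta)R=R_{13}R_{12}.
\end{equation}

Flipping the last two factors gives $(\id\otimes\Delta^T)R=R_{12}R_{13}$.
The identity $R\Delta(x)=\Delta^T(x)R$ holds on the generators of $U^+$,
and hence for every entry $x$ of $R$.  Thus, once $\pi$ is applied to the
middle factor,
$R_{23}\,[(\id\otimes\Delta)R]=[(\id\otimes\Delta^T)R]\,R_{23}$.  With
$\Rv=(\id\otimes\pi)R$, this is the YBE
\begin{equation}\label{YBE}
R_{23}R_{13}\Rv_{12}=\Rv_{12}R_{13}R_{23}.
\end{equation}

\subsection{The Non-Simple Operators}\label{nonsimple}

Let $P|x,y\rangle=(-1)^{[x][y]}|y,x\rangle$ and $\Rc=P\Rv$.  The operator
$\Rc$ commutes with the action of $\Delta(U^+)$ on $V\otimes V$.  By
\eqref{YBE} it also commutes with $M=R_{13}R_{23}$, whose entries are
\begin{equation}\label{M}
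M_{(x,y),(x',y')}=(-1)^{[y]([x]+[x'])}L_{xx'}L_{yy'} .
\end{equation}

We need $\Rc$ only on the subspaces in (V2).  By \eqref{L}, $\Rv$ preserves
weights, and $\Rv|x,y\rangle$ equals $q^{(\ve_x,\ve_y)}|x,y\rangle$ plus
terms whose first factor has weight below $\ve_x$.  So if $\ve_d\neq0$,
then $|d,d\rangle$ spans a weight space on which $\Rc$ has the eigenvalue
$(-1)^{[d]}q^{(\ve_d,\ve_d)}$, that is, $q$ or $-q^{-1}$.  Likewise, if
$\ve_y>\ve_x$ and $y\neq\overline{x}$, there is a scalar $\tau$ with
\begin{equation}\label{block}
\Rc|x,y\rangle=(-1)^{[x][y]}|y,x\rangle,\qquad
\Rc|y,x\rangle=(-1)^{[x][y]}|x,y\rangle+\tau|y,x\rangle .
\end{equation}
This $2\times2$ block has determinant $-1$ and trace $\tau$.

Choose $d\in\{x,y\}$ with $\ve_d\neq0$.  By (V1), choose a product $u$ of
raising generators with $u|x\rangle=\pm|y\rangle$.  Then
$\langle y,d|\Delta(u)|x,d\rangle\neq0$, because the only term of
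$\Delta(u)$ that contributes is $u\otimes q^{-\hf h_{\ve_y-\ve_x}}$.  Hence
$\Delta(u)$ is a non-zero map from the block to the line through
$|d,d\rangle$ if $d=y$, and from that line to the block if $d=x$.  It
commutes with $\Rc$, so the block has one of $q$, $-q^{-1}$ as an
eigenvalue.  Its determinant is $-1$, so it has both, and
\begin{equation*}
\tau=q-q^{-1}=\kappa .
\end{equation*}

Now let $\ve_b>\ve_c>\ve_a$ with $c\neq\overline{a},\overline{b}$.  The
case $a=\overline{b}$ is allowed.  Equation \eqref{block} applies to
$(x,y)=(a,c)$ and to $(x,y)=(c,b)$, so the entry of $\Rc M=M\Rc$ in row
$(c,a)$ and column $(c,b)$ is
\begin{equation*}
(-1)^{[a][c]}M_{(a,c),(c,b)}+\kappa M_{(c,a),(c,b)}
=(-1)^{[b][c]}M_{(c,a),(b,c)} .
\end{equation*}
By \eqref{M} this says
\begin{equation}\label{twobytwo}
\kappa L_{cc}L_{ab}=(-1)^{[a][b]+[a][c]+[b][c]}L_{cb}L_{ac}
 -(-1)^{[c]}L_{ac}L_{cb}.
\end{equation}
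Substituting \eqref{L} and dividing by $\kappa^2(-1)^{[a][b]}$, we find
\begin{equation*}
K_cK_a\sg_{ba}=K_c\sg_{bc}K_a\sg_{ca}
 -(-1)^{([b]+[c])([a]+[c])}K_a\sg_{ca}K_c\sg_{bc}.
\end{equation*}
Since $(\ve_a,\ve_c)=0$, we have
$\sg_{bc}K_a=q^{-(\ve_b,\ve_a)}K_a\sg_{bc}$ and
$\sg_{ca}K_c=q^{-(\ve_c,\ve_c)}K_c\sg_{ca}$.  Cancelling $K_aK_c$ gives the
induction relations
\begin{equation}\label{ind}
\boxed{\sg_{ba}=q^{-(\ve_b,\ve_a)}\sg_{bc}\sg_{ca}
 -q^{-(\ve_c,\ve_c)}(-1)^{([b]+[c])([a]+[c])}\sg_{ca}\sg_{bc}.}
\end{equation}

Finally, every pair $\ve_b>\ve_a$ not covered by \eqref{values} or
\eqref{zero} admits such an index $c$.  The two weights are not neighbours
in \eqref{order}, and any index between them will do unless
$\ve_b>0>\ve_a$.  In that case take $c=l+1$ for odd $m$.  For even $m$ take
$c=\overline{l-1}$ if $b=l$, take $c=l-1$ if $a=\overline{l}$, and take
$c=l$ otherwise.  By induction on the distance in \eqref{order}, the
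relations \eqref{ind} therefore produce every $\sg_{ba}$.  We have proved:

\begin{proposition}\label{first}
Let $m>2$ and let $n\geq0$ be even.  Exactly one matrix $R$ of the form
\eqref{ansatz} satisfies $R\Delta(e_\alpha)=\Delta^T(e_\alpha)R$ for all
simple roots $\alpha$.  Its operators $\sg_{ba}$ take the values
\eqref{values} and \eqref{zero}, and obey
\begin{itemize}
\item[(i)] the $q$-commutation relations \eqref{qcom}, whenever
$\ve_b>\ve_a$ and neither $\ve_a-\alpha$ nor $\ve_b+\alpha$ is a weight of
$V$;
\item[(ii)] the induction relations \eqref{ind}, whenever
$\ve_b>\ve_c>\ve_a$ and $c\neq\overline{a},\overline{b}$.
\end{itemize}
These values and relations determine all the $\sg_{ba}$.
\end{proposition}

\subsection{The Intertwining Property}\label{lowering}

The lowering generators can also be handled directly.  Take $A=U$, fix
$f=f_\beta$, and put
\begin{equation*}
X=R\Delta(f)-\Delta^T(f)R,\qquad s_\alpha=(-1)^{[\alpha][\beta]}.
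\end{equation*}
The element $z=fe_\alpha-s_\alpha e_\alpha f$ is a linear combination of
the $q^{h_\lambda}$.  Since $R$ intertwines these and $e_\alpha$,
\begin{equation*}
X\Delta(e_\alpha)-s_\alpha\Delta^T(e_\alpha)X=R\Delta(z)-\Delta^T(z)R=0 .
\end{equation*}
So $X$ solves \eqref{raise}.  As $\langle t|f=0$, the top rows of $R$,
$\Delta(f)$ and $\Delta^T(f)$ vanish outside the position $(t,t)$.  The
same is then true of $X$, and
\begin{equation*}
X_{tt}=(-1)^{[\beta][t]}\bigl(q^{\hf(\beta,\ve_t)}K_tf
 -q^{-\hf(\beta,\ve_t)}fK_t\bigr)=0 .
\end{equation*}
By Lemma \ref{rows}, $X=0$.

\subsection{The Lax Operator}

The matrix of Proposition \ref{first} was identified with
$(\pi\otimes\id)\mathcal{R}$ in Sect.~\ref{constraints}.  Together with
Sects.~\ref{coproduct} and \ref{lowering}, this completes the theorem of
\cite{DGL}:

\begin{proposition}\label{second}
For $m>2$ and even $n\geq0$, the Lax operator of $U_q[osp(m|n)]$ is
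\begin{equation*}
R=(\pi\otimes\id)\mathcal{R}=\sum_aE^a_a\otimes q^{h_{\ve_a}}
+(q-q^{-1})\sum_{\ve_a<\ve_b}(-1)^{[b]}E^a_b\otimes q^{h_{\ve_a}}\sg_{ba},
\end{equation*}
where the $\sg_{ba}$ are the unique elements of $U^+$ satisfying
\eqref{qcom}, \eqref{values}, \eqref{zero} and \eqref{ind} in the ranges
given in Proposition \ref{first}.  It satisfies
$R\Delta(x)=\Delta^T(x)R$ for all $x\in U$, the coproduct formula
\eqref{cop} and the Yang--Baxter equation \eqref{YBE}.
\end{proposition}


\section{Conclusion}

The proof rests on two facts.  First, an intertwiner is fixed by its top
row, and the top row of the Lax operator has a single non-zero entry.  This
accounts for the uniqueness found in \cite{DGL}, and it reduces the
coproduct formula and the intertwining of the lowering generators to checks
on that entry.  Second, the induction relation in the form \eqref{twobytwo}
is a graded version of the relation $AD-DA=(q-q^{-1})BC$ for a quantum
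$2\times2$ matrix, here the submatrix of $R$ with rows $c,a$ and columns
$b,c$.  The condition $c\neq\overline{a},\overline{b}$ says exactly that
the zero weight space of $V\otimes V$ is avoided.  That is the only place
where the orthosymplectic $R$-matrix differs from the general linear one,
which is why it never had to be computed there.


\appendix

\section{Existence without the Universal $R$-matrix}

This appendix is not needed for the proof above.  It shows that Lemma
\ref{rows} also yields the existence of $R$, so that $\mathcal{R}$ is
required only to state the equality $R=(\pi\otimes\id)\mathcal{R}$.

In place of \eqref{universal} we use the property from which the $q$-Serre
relations are derived in \cite{Yamane}: Drinfeld's Hopf pairing of $U^+$
with $U^-$ is non-degenerate.  It has the following standard consequence
(compare \cite{AS}):
\begin{equation}\label{coideal}
J\subset U^+_{\geq2},\quad\Delta(J)\subset J\otimes U^++U^+\otimes J
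\qquad\Longrightarrow\qquad J=0 .
\end{equation}
Indeed, an element of $J$ is paired with a product of generators of $U^-$
by pairing its iterated coproduct with them factor by factor.  Each term
has a factor in $J$, and elements of degree at least two are orthogonal to
every generator.

The proof of Lemma \ref{rows} used only one row of one equation
\eqref{raise} for each $a'\neq t$.  Call these the \emph{selected}
equations.  Define $R\in(\End V)\otimes U^+$ by starting from the top row
$(K_t,0,\dots,0)$ and solving the selected equations in turn.  By
\eqref{entry} and induction, the $(a,b)$ entry has weight $\ve_b-\ve_a$.
So $R$ is triangular, is even, and commutes with each
$q^{h_\lambda}\otimes q^{h_\lambda}$.  Let $J$ be the ideal of $U^+$
generated by the entries of all the matrices
\begin{equation*}
D_\alpha=R\Delta(e_\alpha)-\Delta^T(e_\alpha)R .
\end{equation*}
These entries are homogeneous, so $U^+/J$ is a superalgebra.

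Over $U^+/U^+_{\geq2}$ the selected equations force $R=Q(1+F)$, which
solves all of \eqref{raise} by Sect.~\ref{simple}.  Hence $R$ has the form
\eqref{ansatz}, and $J\subset U^+_{\geq2}$.

Now take $A=(U^+/J)\otimes(U^+/J)$, with $\varphi$ induced by $\Delta$.
Modulo $J$ the matrix $R$ intertwines every $e_\alpha$, so by \eqref{twice}
the product $R_{13}R_{12}$ solves all of \eqref{raise} over $A$.  The
matrix $(\id\otimes\Delta)R$ has the same top row and solves the selected
equations.  The two are therefore equal over $A$, and so
$(\id\otimes\Delta)D_\alpha$ vanishes over $A$.  This means that
$\Delta(J)\subset J\otimes U^++U^+\otimes J$.  By \eqref{coideal}, $J=0$.
Thus every $D_\alpha$ is zero, as required.


\end{document}
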